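\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gr}{Gr}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Equations of Compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E. Esteves proposed to study the coordinate rings of compactified Jacobians along the lines of Mumford's theory for abelian varieties. We prove that for an integral curve with simple singularities $3\Theta$ is normally generated, $5\Theta$ has a Koszul coordinate ring, and $(3p+2)\Theta$ has property $N_p$ for $p\ge1$. We also show that no fixed multiple of $\Theta$ is normally generated for all curves with planar singularities.
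\end{abstract}

\section{Introduction}

The algebraic study of the equations of abelian varieties was started by D. Mumford in \cite{mum1} and \cite{mum2}. Its results are usually stated in the following terms.

\begin{definition}
Let $H$ be an ample line bundle on a projective variety $X$, let $R=\bigoplus_{h\ge0}H^0(X,H^h)$ and $S=\Sym H^0(X,H)$. The bundle $H$ is \emph{normally generated} if $S\to R$ is surjective. It has \emph{property $N_p$} if, in addition, $\Tor_i^S(R,\CC)$ is concentrated in degree $i+1$ for $1\le i\le p$. The ring $R$ is \emph{Koszul} if $\CC$ has a linear free resolution over $R$.
\end{definition}

A normally generated bundle is very ample, and $N_1$ means that the ideal of the embedding is generated by quadrics. Let $L$ be an ample line bundle on a complex abelian variety. S. Koizumi \cite{koizumi} proved that $L^n$ is normally generated for $n\ge3$. G. Kempf \cite{kempf2} showed that its ring is Koszul for $n\ge4$, and G. Pareschi \cite{pareschi} proved the conjecture of R. Lazarsfeld that $N_p$ holds for $n\ge p+3$. These bounds do not depend on the variety or on its dimension.

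The Jacobian of a singular integral curve $C$ was compactified by C. D'Souza \cite{dsouza} and by A. Altman and S. Kleiman \cite{ak1}. The compactified Jacobian $X$ carries a theta line bundle $L$, which is ample by the work of A. Soucaris and E. Esteves (see \cite{soucaris}, \cite{esteves}). In \cite{esteves} Esteves proved that $L^n$ is very ample when $n$ exceeds a bound depending on the singularities, in particular for $n\ge3$ if $C$ has only nodes and ordinary cusps. In the introduction to that paper he proposed to study the homogeneous coordinate ring of this embedding in the manner of Mumford. To our knowledge, no bound for normal generation independent of the genus was known, even for nodal curves. There are results on syzygies for the normalization of $X$ in the nodal case, see \cite{jt}.

We show that the existence of uniform bounds depends on the singularities. Suppose that $C$ has only simple (that is, $ADE$) singularities. We prove in Theorem \ref{simple} that $L^n$ has the following properties, where the first column is given for comparison:
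\begin{center}
\begin{tabular}{l|c|c|c}
 & smooth $C$ & nodes, ordinary cusps & simple singularities\\ \hline
normally generated & $n\ge3$ & $n\ge3$ & $n\ge3$\\
Koszul ring & $n\ge4$ & $n\ge4$ & $n\ge5$\\
$N_p$, $p\ge1$ & $n\ge p+3$ & $n\ge2p+2$ & $n\ge3p+2$
\end{tabular}
\end{center}
For arbitrary planar singularities there is no uniform bound. We prove in Theorem \ref{wild} that for every $n$ the bundle $L^n$ fails to be normally generated for the plane curve $y^rz=x^{r+1}$, once $r$ is large enough.

Both results rely on the Fourier--Mukai transform $\Phi$, constructed for curves with planar singularities by D. Arinkin \cite{ar2}. Let $T$ be the tensor product with $L$, and let $\iota$ be the involution of $X$ given by dualization. We prove that
\begin{equation}\label{sl2}
\Phi(L)\simeq L^{-1},\qquad (T\Phi)^3\simeq\Phi^2\simeq\iota^*[-g],
\end{equation}
the last isomorphism being Arinkin's. Thus $SL_2(\mathbb Z)$ acts on the derived category of $X$ up to shifts. For abelian varieties this is due to S. Mukai \cite{mukai2}, and for singular cubics to I. Burban and B. Kreussler \cite{bk}.

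In Section \ref{sec:fm} we prove (\ref{sl2}). In Section \ref{sec:mult} we use it to transfer to $X$ the generic vanishing arguments of G. Pareschi and M. Popa \cite{pp1}, \cite{pp3}, and we study the multiplication of theta functions of second order. Section \ref{sec:syz} contains the bounds for simple singularities, and Section \ref{sec:wild} the counterexamples. Section \ref{sec:rem} lists the questions which we leave open.

\section{The theta bundle and the Fourier--Mukai transform}\label{sec:fm}

\subsection{Basic Facts.}

We work over $\CC$. Let $C$ be an integral projective curve of arithmetic genus $g\ge1$ with planar singularities. Let $\nu:\widetilde C\to C$ be its normalization, and put $\delta(C)=g-g(\widetilde C)$.

The compactified Jacobian $X$ is the moduli space of torsion free sheaves of rank $1$ and degree $0$ on $C$. The Jacobian $J\subset X$ is the group of line bundles, which we write additively. It acts on $X$ by tensor product. We denote the action by $m$ and the translation by $a\in J$ by $t_a$. Put $\iota(F)=\mathcal{H}om(F,\cO_C)$. Since $J$ is divisible, we can choose a line bundle $\kappa$ with $\kappa^2\simeq\omega_C$.

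\begin{definition}
The \emph{theta bundle} $L$ has fiber $\det R\Gamma(C,F\otimes\kappa)^{-1}$ at $F\in X$. Its canonical section $\theta$ vanishes on $\Theta=\{F: H^0(C,F\otimes\kappa)\ne0\}$.
\end{definition}

\begin{theorem}[\cite{aik}, \cite{ar1}, \cite{soucaris}, \cite{esteves}]\label{facts}
The scheme $X$ is an integral projective local complete intersection of dimension $g$ with trivial dualizing sheaf. The bundle $L$ is ample, and $\Theta$ is an integral Cartier divisor which contains no $J$-orbit.
\end{theorem}

By Serre duality $\iota(\Theta)=\Theta$, so $\iota^*L\simeq L$.

We include $C$ in a versal family of integral curves $\mathcal C\to B$ over a smooth connected base. Let $\pi:\cX\to B$ and $\cJ\subset\cX$ be the relative compactified Jacobian and the relative Jacobian, with fibers $X_b$ and $J_b$. After passing to an \'etale neighborhood, we may assume that the family has a section in its smooth locus, and that $\kappa$, hence $L$ and $\Theta$, extend to the family. We also shrink $B$ to trivialize the line bundles on it that occur below. In particular $\omega_{\cX/B}$ and $\omega_B$ are trivial.

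\begin{theorem}[\cite{teissier}, \cite{dh}, \cite{fgs}]\label{versal}
The variety $\cX$ is smooth. The locus $\{b\in B:\delta(C_b)\ge d\}$ has codimension at least $d$. The general point of each component of the discriminant corresponds to a curve whose only singularity is one node.
\end{theorem}

So $\partial\cX=\cX\setminus\cJ$ has codimension at least $2$ in $\cX$. The relative Kodaira vanishing theorem gives $R^i\pi_*L=0$ for $i>0$. Hence $\pi_*L$ is locally free, of rank $1$, and $R\pi_*L\simeq\cO_B$.

For a complex $K$ we write $K^\vee=R\mathcal{H}om(K,\cO)$.

\begin{theorem}[\cite{ar2}]\label{arinkin}
There is a symmetric maximal Cohen--Macaulay sheaf $P$ on $X\times X$, flat over each factor with Cohen--Macaulay fibers, which extends the Poincar\'e line bundle on $J\times X$. It satisfies $P^\vee\simeq(\iota\times\mathrm{id})^*P$, and $(m\times\mathrm{id})^*P\simeq P_{13}\otimes P_{23}$ on $J\times X\times X$. The functor
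$$\Phi(F)=Rp_{2*}(p_1^*F\otimes P)$$
is an autoequivalence of the bounded derived category of $X$, and its inverse has kernel $P^\vee[g]$. The same holds for $\cX$ over $B$.
\end{theorem}

We write $P_y$ for the restriction of $P$ to $X\times\{y\}$. Then $P_0=\cO_X$, and for $a\in J$ one has $P_{a+y}\simeq P_a\otimes P_y$ and $t_a^*P_y\simeq P_y$. The derived fiber of $\Phi(F)$ at $y$ is $R\Gamma(X,F\lotimes P_y)$. We have $\Phi^2\simeq\iota^*[-g]$, and by Grothendieck duality
\begin{equation}\label{duality}
\Phi(F)^\vee\simeq\Phi^{-1}(F^\vee)\simeq\iota^*\Phi(F^\vee)[g]\qquad\text{for a vector bundle }F.
\end{equation}

The fiber of $P$ at $(N,F)\in J\times X$ is
$$\det R\Gamma(N\otimes F)\otimes\det R\Gamma(\cO_C)\otimes\det R\Gamma(N)^{-1}\otimes\det R\Gamma(F)^{-1}.$$
This expression does not change if all four sheaves are twisted by $\kappa$. Hence on $\cJ\times_B\cX$ we have
\begin{equation}\label{square}
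m^*L\simeq(L\boxtimes L)\otimes P^{-1},\qquad p_2^*L\otimes P\simeq\sigma^*L\otimes p_1^*L^{-1},
\end{equation}
where $\sigma(a,z)=z-a$. In particular $L\otimes P_a\simeq t_{-a}^*L$. The space of sections of this bundle is spanned by $\theta_a=t_{-a}^*\theta$.

\subsection{Transform of the Theta Bundle.}

\begin{theorem}\label{transform}
For every $y\in X$ one has $\Phi(L\otimes P_y)\simeq L^{-1}\otimes P_y$. Moreover, $\Phi T\Phi\simeq T^{-1}\Phi T^{-1}$, so that the relations (\ref{sl2}) hold.
\end{theorem}

As in \cite{ar1} and \cite{ar2}, we work over $B$ and compare the amplitude of a complex with the codimension estimate of Theorem \ref{versal}. The amplitude is controlled by the next lemma, whose proof we postpone to Section \ref{sec:amp}.

\begin{lemma}\label{amplitude}
For all $x,y\in X$ one has $H^i(X,L\otimes P_x\lotimes P_y)=0$ for $i>\delta(C)$.
\end{lemma}

\begin{lemma}\label{depth}
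Let $Y$ be a Gorenstein variety, $Z\subset Y$ a closed subset, and $e\ge1$. Let $K$ be a bounded coherent complex which is a line bundle outside $Z$, and such that $K^\vee$ has no cohomology in positive degrees. Suppose that for every scheme point $\xi\in Z$ one has $\mathcal H^i(K)_\xi=0$ for $i>\dim\cO_{Y,\xi}-e$. Then $K^\vee$ is a sheaf, of depth at least $e$ at all points of $Z$.
\end{lemma}

\begin{proof}
By local duality the local cohomology $H^j_\xi(K^\vee)$ vanishes for $j<e$ and $\xi\in Z$. Suppose that the lowest cohomology sheaf of $K^\vee$ is in a degree $j<0$. It is supported on $Z$, and at a generic point $\xi$ of its support we get $H^j_\xi(K^\vee)\neq0$, which is impossible. So $K^\vee$ is a sheaf, and the vanishing of local cohomology is the required bound for the depth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transform}]
{\bf Step 1.} On $\cX$ one has $\Phi^{-1}(L^{-1})\simeq L\otimes I_W$ for a closed subscheme $W$ supported in $\partial\cX$.

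Put $K=\Phi(L)$. By (\ref{square}) and $R\pi_*L\simeq\cO_B$, the restriction of $K$ to $\cJ$ is $L^{-1}$. The complex $K^\vee=\Phi^{-1}(L^{-1})$ lies in degrees $\le0$, because the fibers of $\pi$ have dimension $g$. Let $\xi\in\partial\cX$, and let $\delta$ be the value of $\delta(C_b)$ at a general closed point of the closure of $\xi$. By Lemma \ref{amplitude} with $x=0$ and Nakayama's lemma, $K_\xi$ lies in degrees $\le\delta$. By Theorem \ref{versal} we have $\dim\cO_{\cX,\xi}\ge\delta+1$. Lemma \ref{depth} with $e=1$ shows that $K^\vee$ is a torsion free sheaf. It agrees with $L$ outside codimension $2$, so its double dual is $L$.

{\bf Step 2.} The subscheme $W$ is empty, and therefore $\Phi(L)\simeq L^{-1}$ on $\cX$.

Apply $\Phi$ to the inclusion $L\otimes I_W\to L$. We get a morphism $v:L^{-1}\to\Phi(L)$ with cone $\Phi(L|_W)$. Over $\cJ$ it is the multiplication by a regular function. This function extends to $\cX$, so it comes from a function $f$ on $B$.

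Let $b\in B$. The derived restriction of the inclusion to $X_b$ is nonzero, since it is an isomorphism over $J_b$. The functor $\Phi$ commutes with this restriction and is an equivalence on $X_b$. Hence $v_b:L^{-1}|_{X_b}\to\Phi(L|_{X_b})$ is nonzero. By flatness of $P$, the target is locally a complex of vector bundles in degrees $\ge0$. So $v_b$ factors through its zeroth cohomology sheaf, which is torsion free. It follows that $v_b$ is nonzero on $J_b$, that is, $f(b)\ne0$.

Thus $\Phi(L|_W)$ vanishes on $\cJ$. By (\ref{square}), the bundle $\sigma^*L$ then has no nonzero sections on $\cJ\times_BW$. But if $z\in W$, then $\sigma^*\theta$ is nonzero at some point $(a,z)$, because $\Theta$ contains no orbit. So $W$ is empty.

{\bf Step 3.} The kernel of $\Phi T\Phi$ is $(L^{-1}\boxtimes L^{-1})\otimes P$.

On the triple fiber product of $\cX$ consider the sheaf $Q=P_{12}\otimes P_{23}$. Since $P$ is flat over the middle factor, $Q$ is also the derived tensor product. It is flat over that factor with fibers $P_z\boxtimes P_z$, so it is maximal Cohen--Macaulay and $Q^\vee$ is a sheaf. The kernel in question is the complex
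$$K=Rp_{13*}(Q\otimes p_2^*L)\qquad\text{on }Y=\cX\times_B\cX.$$
Its dual $Rp_{13*}(Q^\vee\otimes p_2^*L^{-1})[g]$ lies in degrees $\le0$.

On $\cJ\times_B\cX$, Theorem \ref{arinkin}, Step 2 and (\ref{square}) give
$$K\simeq m^*\Phi(L)\simeq(L^{-1}\boxtimes L^{-1})\otimes P.$$
By symmetry $K$ is a line bundle on $\cX\times_B\cJ$ as well. The isomorphism extends across codimension $2$, so it holds outside $Z=\partial\cX\times_B\partial\cX$.

The derived fiber of $K$ at $(x,y)$ is $R\Gamma(L\otimes P_x\lotimes P_y)$. For $\xi\in Z$, with $\delta$ defined as in Step 1, the complex $K_\xi$ lies in degrees $\le\delta$, while $\dim\cO_{Y,\xi}\ge\delta+2$. By Lemma \ref{depth}, $K^\vee$ is a sheaf of depth at least $2$ along $Z$. So is $(L\boxtimes L)\otimes P^\vee$. These sheaves agree outside $Z$, hence they are isomorphic. Dualizing, we get the claim.

The theorem follows by restriction to $X\times X$ and to $\{y\}\times X$.
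\end{proof}

\subsection{Proof of the amplitude estimate}\label{sec:amp}

\begin{proof}[Proof of Lemma \ref{amplitude}]
Let $A$ be the Jacobian of $\widetilde C$, with a theta bundle $L_A$, and put $h=\dim A=g-\delta(C)$. Let $\widetilde J$ be the abstract group of triples consisting of $a\in J$ and isomorphisms $t_a^*P_x\simeq P_x$ and $t_a^*P_y\simeq P_y$. It surjects onto $J$, and the sheaves $\mathcal Tor_j(P_x,P_y)$ are $\widetilde J$-equivariant. So it is enough to prove the following statement: if $G$ is a $\widetilde J$-equivariant coherent sheaf with $\dim\Supp G\le d$, then
\begin{equation}\label{claim}
H^i(X,L\otimes G)=0\qquad\text{for } i>d-h.
\end{equation}

We use induction on $d$. The irreducible components of $\Supp G$ are $J$-invariant. Filtering $G$ by products of their ideals, we may assume that $G$ is a sheaf on an integral $J$-invariant subvariety $Y$ of dimension $d$.

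Over a dense open subset of $Y$ the sheaves $\nu^*F/\mathrm{torsion}$ form a family of line bundles on $\widetilde C$. After a twist by a fixed line bundle, this gives a $J$-equivariant rational map $Y\dashrightarrow A$. Let $Y'$ be an equivariant resolution of the closure of its graph, with projections $\rho:Y'\to Y$ and $q:Y'\to A$. The group $J$ acts transitively on $A$, so all fibers of $q$ have dimension $d-h$.

Write $a\in J$ as $\cO_C(\sum k_ip_i)$ with smooth points $p_i$. Then $P_a=\bigotimes\mathcal F_{p_i}^{k_i}$, where $\mathcal F$ is the universal sheaf, and the same formula holds on $A$. The pullbacks of the two universal sheaves to $C^{\mathrm{sm}}\times Y'$ are line bundles which agree over a dense open subset of $Y'$, up to the fixed twist. So, up to this twist, they differ by a line bundle from $Y'$. Since $\sum k_i=0$, we get $\rho^*P_a\simeq q^*P_{\nu^*a}$. By (\ref{square}) for $X$ and for $A$, the bundle $\Lambda=\rho^*L\otimes q^*L_A^{-1}$ is isomorphic to all its translates.

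Therefore each sheaf $R^jq_*(\Lambda\otimes\rho^*G)$ on $A$ is isomorphic to all its translates. Such a sheaf is an iterated extension of line bundles from $\Pic^0(A)$, see \cite{mukai1}, and its tensor product with $L_A$ has no higher cohomology. The Leray spectral sequence gives
$$H^i(Y',\rho^*(L\otimes G))=0\qquad\text{for }i>d-h.$$

Let $G'$ be the cone of $G\to R\rho_*\rho^*G$, where $\rho^*$ is the ordinary pullback. Its cohomology sheaves are equivariant. Since $\rho$ is birational, their supports have dimension at most $d-1$, and at most $d-1-j$ in degree $j\ge1$. By induction $H^i(X,L\otimes G')=0$ for $i>d-1-h$. Now (\ref{claim}) follows from the long exact sequence.
\end{proof}

\section{Multiplication of Theta Functions.}\label{sec:mult}

\subsection{Generic vanishing}

With Theorem \ref{transform} at hand, some arguments of \cite{kempf1}, \cite{pareschi}, \cite{pp1} and \cite{pp3} can be repeated on $X$. We give the proofs, since $X$ is singular and is not a group.

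\begin{definition}
A coherent sheaf $F$ on $X$ is \emph{GV} if $\dim\Supp R^i\Phi(F)\le g-i$ for all $i$. It is \emph{IT} if $R^i\Phi(F)=0$ for $i>0$.
\end{definition}

An IT sheaf is GV. By Nakayama's lemma, $F$ is IT if and only if $H^i(X,F\lotimes P_y)=0$ for all $i>0$ and all $y\in X$. This property is preserved by the twists $P_a$, $a\in J$. If $F$ is an IT vector bundle, then $\Phi(F)$ is a vector bundle.

\begin{lemma}\label{gv}
Let $F$ be a GV sheaf.
\begin{enumerate}
\item[(a)] If $G$ is IT, then $H^i(X,F\lotimes G)=0$ for $i>0$.
\item[(b)] The sheaf $F\otimes L$ is IT.
\end{enumerate}
Moreover, $L^n\otimes P_y$ is IT for all $n\ge1$ and $y\in X$.
\end{lemma}

\begin{proof}
Writing $F=\Phi^{-1}\Phi(F)$ and using the projection formula, we get
$$R\Gamma(F\lotimes G)\simeq R\Gamma\bigl(\Phi(F)\lotimes\iota^*\Phi(G)\bigr)[g].$$
Here $\Phi(G)$ is a sheaf. The complex $R^j\Phi(F)[-j]\lotimes\iota^*\Phi(G)$ lies in degrees $\le j$ and is supported in dimension $\le g-j$, so it has no cohomology above degree $g$. This proves (a).

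By Theorem \ref{transform} the sheaf $G=L\otimes P_y$ is IT for every $y$, and (a) for these sheaves is (b). The last assertion follows by induction on $n$.
\end{proof}

\begin{lemma}\label{cont}
Let $F$ be an IT vector bundle, $G$ an IT sheaf, and $U\subset J$ a dense open subset. Then
$$\sum_{a\in U}H^0(F\otimes P_a)\cdot H^0(G\otimes P_{-a})=H^0(F\otimes G).$$
\end{lemma}

\begin{proof}
The multiplication is the composition
$$\Hom(F^\vee,P_a)\otimes\Hom(P_a,G)\to\Hom(F^\vee,G).$$
By (\ref{duality}) we have $\Phi(F^\vee)=V[-g]$ for a vector bundle $V$. Further, $\Phi(P_a)=\CC_{-a}[-g]$, where $\CC_{-a}$ is the skyscraper sheaf at a smooth point, and $\widehat G=\Phi(G)$ is a sheaf. So $\Phi$ turns our map into
$$\Hom(V,\CC_{-a})\otimes\Ext^g(\CC_{-a},\widehat G)\to\Ext^g(V,\widehat G).$$
By Serre duality a linear functional on the target is a map $\varphi:\widehat G\to V$. It kills the image if and only if the composition of $\varphi$ with every map $V\to\CC_{-a}$ is zero. If this holds for all $a\in U$, then $\varphi=0$, because $X$ is integral and $V$ is locally free.
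\end{proof}

Taking $F=L$ and using induction on $n$, we obtain:

\begin{corollary}\label{span}
For $n\ge1$ and $a\in J$ the space $H^0(L^n\otimes P_a)$ is spanned by the products $\theta_{a_1}\cdots\theta_{a_n}$ with $a_i\in J$ and $a_1+\dots+a_n=a$.
\end{corollary}

\subsection{Theta functions of second order}

Lemma \ref{cont} involves a sum over all twists. To pass to a single twist we consider the maps
$$\mu_y:H^0(L^2)\otimes H^0(L^2\otimes P_y)\to H^0(L^4\otimes P_y).$$
By Lemma \ref{gv}, applied to all fibers of $\pi$, they form a morphism
$$\mu:\pi^*\pi_*L^2\otimes\Phi(L^2)\to\Phi(L^4)$$
of vector bundles on $\cX$. Both bundles have rank $4^g$. Let $D\subset\cX$ be the zero locus of $\det\mu$.

\begin{theorem}[Kempf \cite{kempf1}, see also {\cite[Theorem 2.1]{psm}}]\label{kempf}
On a principally polarized abelian variety with a symmetric theta divisor $\Theta$, the map $\mu_y$ fails to be bijective if and only if $y=2z$ for some $z\in\Theta$.
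\end{theorem}

\begin{lemma}\label{onenode}
If the only singularity of $C$ is one node, then $\mu_a$ is bijective for some $a\in J$.
\end{lemma}

\begin{proof}
We use the description of $X$ from \cite{os} and \cite{ak2}. Let $A$ be the Jacobian of $\widetilde C$, so that $J$ is an extension of $A$ by $\CC^*$. The normalization of $X$ is a bundle $\PP=\PP(\cO\oplus\eta)$ over $A$ with $\eta\in\Pic^0(A)$, and $X$ is obtained by gluing its two standard sections. The pullback of $L$ is the product of $\cO(1)$ and a theta bundle of $A$.

Hence the direct image of the pullback of $L^2$ to $A$ is $N_0\oplus N_1\oplus N_2$, where each $N_i$ is algebraically equivalent to $L_A^2$. The space $H^0(X,L^2)$ consists of the triples $(s_0,s_1,\gamma s_0)$, where $\gamma:H^0(N_0)\to H^0(N_2)$ is the gluing isomorphism. Similarly, $H^0(X,L^2\otimes P_a)$ consists of the triples $(s_0',s_1',\gamma's'_0)$ of sections of the bundles $N_i'=N_i\otimes P_{\nu^*a}$. By Theorem \ref{kempf} we can choose $\nu^*a$ so that all the maps
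\begin{equation}\label{blocks}
H^0(N_i)\otimes H^0(N_j')\to H^0(N_i\otimes N_j')
\end{equation}
are bijective.

Changing $a$ by an element of $\CC^*$ replaces $\gamma'$ by $\lambda\gamma'$. The scalar $\lambda$ takes infinitely many values, since the bundles $P_a$ are pairwise nonisomorphic. The multiplication with values in the sections on $\PP$ is defined for all $\lambda\in\CC$, and its injectivity is an open condition. So it is enough to check injectivity for $\lambda=0$.

An element of the source has four components $u_{ij}\in H^0(N_i)\otimes H^0(N'_j)$, where $i,j\in\{0,1\}$. For $\lambda=0$ the components of its product in degrees $0,1,2,3$ are the images under (\ref{blocks}) of
$$u_{00},\qquad u_{01}+u_{10},\qquad u_{11}+(\gamma\otimes1)u_{00},\qquad(\gamma\otimes1)u_{01}.$$
If they vanish, then the first and the last give $u_{00}=u_{01}=0$, and the other two give $u_{10}=u_{11}=0$.
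\end{proof}

\begin{corollary}\label{closure}
The set $D$ is the closure of the set $D^\circ$ of points $2z$, where $z\in\Theta$ lies over a smooth curve.
\end{corollary}

\begin{proof}
By Theorem \ref{kempf}, $D$ is a divisor, and over smooth curves it coincides with $D^\circ$. The fibers of $\pi$ are irreducible, so a component of $D$ which does not meet $D^\circ$ is the full preimage of a component of the discriminant. This is excluded by Theorem \ref{versal} and Lemma \ref{onenode}.
\end{proof}

\begin{definition}
A point $y\in X$ is \emph{good} if its $J$-orbit is not contained in $D$.
\end{definition}

If $c=2a$, then $t_a^*$ identifies the multiplication of the sections of $L^2\otimes P_c$ and $L^2\otimes P_y$ with $\mu_{y-c}$. So for a good point $y$ we have
\begin{equation}\label{twotwo}
H^0(L^2\otimes P_c)\cdot H^0(L^2\otimes P_y)=H^0(L^4\otimes P_{y+c})\qquad\text{for general }c\in J.
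\end{equation}

\begin{theorem}\label{good}
(a) If $C$ has simple singularities, then all points of $J$ are good.

(b) If $C$ has only nodes and ordinary cusps, then all points of $X$ are good.
\end{theorem}

\begin{proof}
(a) The involution $\iota$ has finitely many fixed points on $X$ (compare with \cite{piont}). Indeed, a simple singularity has finitely many isomorphism classes of torsion free modules of rank $1$, see \cite{gk}, so $X$ has finitely many $J$-orbits. If $\varepsilon$ and $\varepsilon+a$ are both fixed, then $2a$ stabilizes $\varepsilon$. It remains to note that the commutative algebraic group $J/\mathrm{Stab}(\varepsilon)$ has finite $2$-torsion.

Consider the set
$$D'=\{x\in\cJ:\ x+\varepsilon\in\Theta\ \text{for some }\varepsilon\in X_{\pi(x)}\text{ with }\iota(\varepsilon)=\varepsilon\}.$$
It is closed in $\cJ$, because the fixed locus of $\iota$ is proper over $B$. If $2x\in D^\circ$, then $x\in D'$. The doubling map $\cJ\to\cJ$ is \'etale, hence open, so by Corollary \ref{closure} already the condition $2x\in D$ implies $x\in D'$. Since $\Theta$ contains no orbit, $D'\cap J$ is a finite union of proper closed subsets of $J$. Hence $J\not\subset D$.

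(b) Let $\Gamma\subset\cX\times_B\cX$ be the closure of the graph of the doubling map of $\cJ$. It is invariant under $(z,y)\mapsto(z+a,y+2a)$. By Corollary \ref{closure}, if $y\in D$, then $(z,y)\in\Gamma$ for some $z\in\Theta$. It suffices to show that the set $\Gamma_y=\{z:(z,y)\in\Gamma\}$ is finite for each $y\in X$. Indeed, then for general $a\in J$ the set $\Gamma_{y+2a}=\Gamma_y+a$ misses $\Theta$, so $y+2a\notin D$.

Let $z\in\Gamma_y$. There is a smoothing of $C$ over a discrete valuation ring, with flat families $\mathcal Z$ and $\mathcal Y$ specializing to $z$ and $y$, such that $\mathcal Z^2\simeq\mathcal Y$ on the generic fiber. The total space is a normal surface, both sheaves are reflexive, and the special fiber is an integral principal divisor. Therefore $\mathcal Y$ is the double dual of $\mathcal Z\otimes\mathcal Z$. We get a map $z\otimes z\to y$ which is an isomorphism wherever $z$ is locally free.

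Let $\nu':C'\to C$ normalize the points where $z$ is not locally free. These are nodes and ordinary cusps, so $z=\nu'_*z'$ for a line bundle $z'$, whose degree is determined by $\nu'$. We obtain an injection $(z')^2\to\nu'^*y/\mathrm{torsion}$. Its cokernel has a fixed length, and is supported on a fixed finite set of smooth points of $C'$. So there are finitely many choices for $\nu'$, then for $(z')^2$, and then for $z'$.
\end{proof}

\begin{example}
For the cuspidal cubic, $J=\CC$ with a coordinate $t$, and $\theta_a=t-a$. The space $H^0(L^n\otimes P_a)$ consists of the polynomials $c_nt^n+\dots+c_0$ with $c_{n-1}=-ac_n$. The image of $\mu_a$ is spanned by $1$, $t^2$, $t^2-at$ and $t^4-at^3$. So $\mu_a$ is bijective exactly for $a\ne0$, in agreement with Corollary \ref{closure}.
\end{example}

\section{Syzygies for simple singularities}\label{sec:syz}

In this section $C$ has simple singularities. Put $e=2$ if all of them are nodes or ordinary cusps, and $e=3$ otherwise. For a globally generated vector bundle $E$, let $M_E$ be the kernel of $H^0(E)\otimes\cO_X\to E$. The reduction of syzygy questions to these bundles follows \cite{pareschi}.

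\begin{lemma}\label{kernel}
Let $F$ be an IT vector bundle, and let $E=F\otimes L^2$.
\begin{enumerate}
\item[(a)] For $k\ge2$ and $a\in J$ one has $H^0(E)\cdot H^0(L^k\otimes P_a)=H^0(E\otimes L^k\otimes P_a)$. In particular $E$ is globally generated.
\item[(b)] The bundle $M_E\otimes L^2$ is GV, and the bundle $M_E\otimes L^e$ is IT.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a good point. By (\ref{twotwo}), for general $c\in J$ the space $H^0(E)\cdot H^0(L^2\otimes P_y)$ contains
$$H^0(F\otimes P_{-c})\cdot H^0(L^2\otimes P_c)\cdot H^0(L^2\otimes P_y)=H^0(F\otimes P_{-c})\cdot H^0(L^4\otimes P_{y+c}).$$
By Lemma \ref{cont} with $G=L^4\otimes P_y$ we get
\begin{equation}\label{Etwo}
H^0(E)\cdot H^0(L^2\otimes P_y)=H^0(E\otimes L^2\otimes P_y).
\end{equation}
By Theorem \ref{good}(a) this proves (a) for $k=2$.

Let $k\ge3$. Formula (\ref{Etwo}) for the IT bundle $L^{k-2}\otimes P_a$ in place of $F$ reads
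$$H^0(L^2\otimes P_c)\cdot H^0(L^k\otimes P_a)=H^0(L^{k+2}\otimes P_{a+c}),\qquad c\in J.$$
Repeating the first argument with this equality instead of (\ref{twotwo}), we get (a). Global generation follows by taking $k$ large.

Tensor the sequence defining $M_E$ with $L^2\otimes P_y$. The bundles $L^2$ and $E\otimes L^2$ are IT, so $H^i(M_E\otimes L^2\otimes P_y)=0$ for $i\ge2$ and all $y$. By (\ref{Etwo}) the group $H^1$ vanishes for good $y$. Thus $R^i\Phi(M_E\otimes L^2)=0$ for $i\ge2$, and $R^1\Phi(M_E\otimes L^2)$ vanishes on $J$. So $M_E\otimes L^2$ is GV, and $M_E\otimes L^3$ is IT by Lemma \ref{gv}. If $e=2$, then all points are good, and $M_E\otimes L^2$ is already IT.
\end{proof}

\begin{theorem}\label{simple}
Let $C$ be an integral projective curve with simple singularities, and let $n\ge3$.
\begin{enumerate}
\item[(a)] The bundle $L^n$ is normally generated, and the ideal of the corresponding embedding of $X$ is generated by quadrics and cubics.
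\item[(b)] If $n\ge ep+2$, then $L^n$ has property $N_p$.
\item[(c)] If $n\ge e+2$, then the ring $R=\bigoplus_hH^0(L^{nh})$ is Koszul.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{kernel} applies to $E=L^n$, and its part (a) gives normal generation. Put $M=M_{L^n}$. We claim that
\begin{equation}\label{powers}
M^{\otimes j}\otimes L^k\ \text{ is GV and has }H^1=0\qquad\text{for } j\ge1,\ k\ge e(j-1)+2.
\end{equation}
For $j=1$ this follows from Lemmas \ref{kernel} and \ref{gv}(b). For $j\ge2$ our bundle is $F\otimes M\otimes L^e$, where $F=M^{\otimes(j-1)}\otimes L^{k-e}$ is GV by induction. In the exact sequence
$$0\to F\otimes M\otimes L^e\to H^0(L^n)\otimes F\otimes L^e\to F\otimes L^{n+e}\to0$$
the last two terms are IT. So $R^i\Phi(F\otimes M\otimes L^e)=0$ for $i\ge2$. For $a\in J$ the bundle $M\otimes L^e\otimes P_a$ is IT, and Lemma \ref{gv}(a) gives $H^1(F\otimes M\otimes L^e\otimes P_a)=0$. Hence $R^1\Phi(F\otimes M\otimes L^e)$ vanishes on $J$, and (\ref{powers}) is proved.

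Let $S=\Sym H^0(L^n)$. For $h\ge2$ the Koszul complex embeds $\Tor^S_i(R,\CC)_{i+h}$ into $H^1(\Lambda^{i+1}M\otimes L^{n(h-1)})$, see \cite{pareschi}. Since $\Lambda^{i+1}M$ is a direct summand of $M^{\otimes(i+1)}$, formula (\ref{powers}) implies
$$\Tor^S_i(R,\CC)_{i+h}=0\qquad\text{whenever }n(h-1)\ge ei+2.$$
The case $i=1$, $h\ge3$ completes (a), and the case $i\le p$, $h\ge2$ gives (b).

For (c) put $E_0=L^n$ and $E_{j+1}=M_{E_j}\otimes L^n$. Since $n-2\ge e$, Lemmas \ref{kernel}(b) and \ref{gv}(b) show by induction that every $E_j\otimes L^{-2}$ is IT. By Lemma \ref{kernel}(a) the $R$-modules $Q_j=\bigoplus_{h\ge0}H^0(E_j\otimes L^{nh})$ fit into exact sequences
$$0\to Q_{j+1}(-1)\to H^0(E_j)\otimes R\to Q_j\to0.$$
The module $Q_0(-1)$ is the augmentation ideal of $R$. So these sequences splice to a linear resolution of $\CC$.
\end{proof}

\section{Singularities of large multiplicity}\label{sec:wild}

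\begin{theorem}\label{wild}
For every $N\ge2$ there is a number $r(N)$ with the following property. Let $C$ be a rational curve with one singular point, which is planar, unibranch and of multiplicity at least $r(N)$. Then
$$\sum_{0<j<N}H^0(L^j)\cdot H^0(L^{N-j})\ne H^0(L^N).$$
In particular, for the curve $y^rz=x^{r+1}$ with $r\ge r(2n)$ the bundle $L^n$ is not normally generated.
\end{theorem}

We restrict theta functions to a Grassmannian. Their expansion there in Schur functions is the familiar expansion of a tau function, see \cite{sw}.

\begin{proof}
Suppose that the multiplicity is at least $2k$. We will choose $k$ in Step 4.

{\bf Step 1.} We construct a map $\varphi$ from the Grassmannian $\Gr=\Gr(k,2k)$ to $X$.

Choose a coordinate $s$ on $\widetilde C=\PP^1$ which vanishes at the preimage of the singular point. Let $V=\CC[s]/(s^{2k})$, regarded as a quotient of $\cO_{\PP^1}(k-1)$. The global sections of $\cO_{\PP^1}(k-1)$ map isomorphically onto the subspace $V_0\subset V$ of polynomials of degree less than $k$. By the assumption on the multiplicity, $\cO_C$ acts on $V$ by scalars. So every $k$-dimensional subspace $W\subset V$ defines an $\cO_C$-module
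$$F_W=\ker\bigl(\nu_*\cO_{\PP^1}(k-1)\to V/W\bigr),\qquad\chi(F_W)=0.$$
Put $\varphi(W)=F_W\otimes\kappa^{-1}$. The complex $R\Gamma(F_W)$ is $V_0\to V/W$. Hence $\varphi^*L=\cO(1)$. Under the identification $H^0(\Gr,\cO(1))=\Lambda^kV^*\simeq\Lambda^kV$, the section $\varphi^*\theta$ is
$$w=1\wedge s\wedge\dots\wedge s^{k-1}.$$

{\bf Step 2.} We describe the image $R_n$ of $H^0(X,L^n)$ in $H^0(\Gr,\cO(n))$.

The group $J$ is the quotient of $\CC[[s]]^*$ by the units of the completed local ring of $C$. So it surjects onto the unipotent group $U=1+sV$, which acts on $V$ by multiplication. The map $\varphi$ is equivariant. Therefore $\varphi^*\theta_a$ is proportional to $uw$, where $u\in U$ is the image of $a$. By Corollary \ref{span},
\begin{equation}\label{Rn}
R_n=\mathrm{span}\{(u_1w)\cdots(u_nw):\ u_i\in U,\ u_1\cdots u_n=1\}.
\end{equation}

If $u=\sum h_js^j$, then by the Jacobi--Trudi formula the coordinates of $uw$ are the Schur functions of the Young diagrams in the $k\times k$ square, written as polynomials in $h_1,\dots,h_{2k-1}$. They are linearly independent, so the vectors $uw$ span $\Lambda^kV$. Hence the products $(u_1w)\cdots(u_Nw)$ with arbitrary $u_i$ span $H^0(\Gr,\cO(N))$. The group $U$ is commutative and divisible, so each of these products is a $U$-translate of an element of $R_N$.

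{\bf Step 3.} Suppose that the equality holds in the statement of the theorem. We bound the graded components of $H^0(\Gr,\cO(N))$ from above.

The scaling of $s$ defines a grading on this space, normalized by $\deg w^N=0$. It also defines a grading on the Lie algebra $\mathfrak u$ of $U$, which has one basis vector in each of the degrees $1,\dots,2k-1$.

By our assumption $R_N=\sum_jR_jR_{N-j}$. By Step 2 the space $H^0(\Gr,\cO(N))$ is then spanned by the vectors
$$e^{\xi_0}\cdot\bigl((e^{\xi_1}w)\cdots(e^{\xi_N}w)\bigr),\qquad\xi_i\in\mathfrak u,\quad\xi_1+\dots+\xi_j=\xi_{j+1}+\dots+\xi_N=0,$$
where $0<j<N$. For a fixed $j$ this is a polynomial map on $\mathfrak u^{N-1}$ which commutes with the scaling. The span of its image is a graded quotient of $\Sym(\mathfrak u^{N-1})$. So we have a coefficientwise inequality
\begin{equation}\label{upper}
\sum_d\dim H^0(\Gr,\cO(N))_d\;q^d\ \le\ (N-1)\prod_{i\ge1}\frac1{(1-q^i)^{N-1}}.
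\end{equation}

{\bf Step 4.} For a suitable $k$ the inequality (\ref{upper}) is false.

The standard monomials form a basis of $H^0(\Gr,\cO(N))$. They are labelled by the chains $\lambda^1\supset\dots\supset\lambda^N$ of Young diagrams in the $k\times k$ square, and have degree $\sum|\lambda^i|$. In degrees $d\le k$ the square imposes no restriction, and we are counting plane partitions with at most $N$ layers. By MacMahon's formula \cite[Section 7.20]{stanley}, their generating function is
\begin{equation}\label{macmahon}
\prod_{i\ge1}\frac1{(1-q^i)^{\min(i,N)}}.
\end{equation}
The ratio of (\ref{macmahon}) to the right hand side of (\ref{upper}) equals
$$\frac1{N-1}\prod_{i<N}(1-q^i)^{N-1-i}\prod_{i\ge N}\frac1{1-q^i},$$
and tends to infinity as $q\to1^-$. So for some $d\ge1$, which depends only on $N$, the coefficient of $q^d$ in (\ref{macmahon}) is larger than the one in the right hand side of (\ref{upper}). For $k=d$ this contradicts (\ref{upper}), and we can take $r(N)=2d$.
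\end{proof}

\section{Remarks}\label{sec:rem}

The bound $n\ge3$ for normal generation is sharp, and so is the bound $n\ge4$ for the Koszul property in the case of nodes and cusps. Both facts are seen on a plane cubic. We do not know whether quadrics suffice for $n=4$ for all simple singularities, or whether Pareschi's bound $n\ge p+3$ remains valid for them.

The hypothesis of simple singularities enters only through the finiteness of the fixed locus of $\iota$ in Theorem \ref{good}(a). J. Piontkowski showed in \cite{piont} that a curve with a non-simple singularity has infinitely many theta characteristics, so this argument cannot be pushed further. On the other hand, we made no attempt to optimize $r(N)$. It remains open for which non-simple singularities of small multiplicity the bundle $L^3$ is normally generated.

\end{document}
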